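# Information-disturbance tradeoff in sending a direction with any number of quantum spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tradeoff between an eavesdropper's estimate of a direction and the fidelity of one spin that she passes on is known for parallel spins and for a single antiparallel pair. We derive a sharp bound in closed form for any number $N$ of spins. It holds for every encoding by rotations, and it allows the eavesdropper to block signals. We also determine the complete tradeoff for deterministic attacks on any number of antiparallel pairs, with the optimal measurements and the large-$N$ limit. Finally, we prove the conjecture of Mišta and Fiurášek on $N$ identical $d$-level systems and compare the parallel and antiparallel bounds.

## I. Introduction

If Alice and Bob share no reference frame, a list of coordinates cannot tell Bob a direction $\vec n$. Alice has to send an object that points, such as a set of quantum spins [1]. With $N$ parallel spins, Bob recovers $\vec n$ with fidelity $(N+1)/(N+2)$ [2]. Gisin and Popescu found that an antiparallel pair does better than a parallel one [3]. The best encoding in $N$ spins was then obtained by Bagan *et al.* [4] and by Peres and Scudo [5], and antiparallel product states of any length were analyzed in Ref. [6].

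An encoding that helps Bob also helps an eavesdropper, Eve. When the direction is to be kept secret [7], one needs to know how much she can learn for a given disturbance. Banaszek answered this for a single system [8]. Mišta and Fiurášek answered it for $N$ parallel spins, with the disturbance tested on one output spin, and conjectured a formula for $d$-level systems [9]. With the same test, Zhang, Zou, Li, Jin and Guo [10] showed that the information $\mathcal I$ and disturbance $\mathcal D$ of a deterministic attack on $|\vec n,-\vec n\rangle$ obey

$$
\mathcal D\ge 1-\mathcal I-\sqrt{-\tfrac13+2\mathcal I-2\mathcal I^2}. \tag{1}
$$

Other measures of disturbance were studied for parallel spins in Ref. [11]. Most recently, Sacchi [12] used the fidelity of the whole signal. He solved the resulting semidefinite program for one antiparallel pair of spins 1/2, and for antiparallel pairs of higher spin he evaluated the point of maximal information.

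Here we keep the single-spin test of Refs. [8–10] and obtain three results.

1. We find the sharp tradeoff over all $N$-spin encodings and all attacks, including probabilistic ones [Eqs. (12) and (13)]. The bound (1) is the case $N=2$, now without any assumption on the state that is rotated. The optimal fidelities of Refs. [4, 5] are the endpoints of the curve.
2. We find the entire curve for deterministic attacks on $n$ antiparallel pairs, for every $n$ [Eqs. (18), (21) and (24)].
3. We prove the conjecture of Ref. [9] for all $N$ and $d$ [Eq. (25)].

Section II describes the model. Section III derives the general bound and Sec. IV the bound for antiparallel spins. Section V discusses discrete measurements, treats parallel systems and concludes.

## II. Information-disturbance model for $N$ spins

Let $U_g$ be the spin-1/2 representation of $g\in\mathrm{SU}(2)$, let $V_g=U_g^{\otimes N}$, and let $dg$ be the normalized Haar measure. The spin along $\vec n=g\vec n_0$, with $\vec n_0=(0,0,1)$, is $|\psi_g\rangle=U_g|0\rangle$. Alice sends $\rho(g)=V_g\rho_0V_g^\dagger$. The seed $\rho_0$ may be any state of $N$ spins, entangled or mixed.

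Eve obtains an outcome $r$, guesses $|\psi_r\rangle=U_r|0\rangle$, and delivers a spin that is tested against $|\psi_g\rangle$. Her Kraus operators $A_{r\mu}$ map $N$ spins to one spin, and the trace over any other output is absorbed into the index $\mu$. They satisfy $\sum A_{r\mu}^\dagger A_{r\mu}\le\mathbb 1$. The attack is *deterministic* if equality holds. Otherwise Eve blocks some signals, as she could on a lossy line. If $p>0$ is the mean probability that she delivers a spin, we define

$$
\begin{aligned}
\mathcal I&=\frac1p\int dg\sum_{r\mu}\mathrm{Tr}[A_{r\mu}\rho(g)A_{r\mu}^\dagger]\,|\langle\psi_r|\psi_g\rangle|^2,\\
\mathcal F=1-\mathcal D&=\frac1p\int dg\sum_{r\mu}\langle\psi_g|A_{r\mu}\rho(g)A_{r\mu}^\dagger|\psi_g\rangle .
\end{aligned} \tag{2}
$$

When one of Alice's spins points along $\vec n$, $\mathcal D$ is the disturbance of that spin. For $\rho_0=|01\rangle\langle01|$ and $p=1$ this is the model of Ref. [10].

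We write $z=\cos\vartheta$, $c=\cos(\vartheta/2)$ and $s=\sin(\vartheta/2)$. Brackets $\langle\cdot\rangle$ denote the average over $\vartheta\in[-\pi,\pi]$ with density $|\sin\vartheta|/4$. Let $T_k$ be the space of real polynomials in $c$ of degree at most $k$ and with the parity of $k$. Put

$$
z_k=\max_{e\in T_k}\frac{\langle ze^2\rangle}{\langle e^2\rangle},\qquad
z_k'=\max_{h\in T_k}\frac{\langle zs^2h^2\rangle}{\langle s^2h^2\rangle},\qquad
\mathcal I_k=\frac{1+z_k}2. \tag{3}
$$

For $k=2l+\beta$ with $\beta\in\{0,1\}$, Gauss quadrature [13] shows that $z_k$ and $z_k'$ are the largest zeros of the Jacobi polynomials $P_{l+1}^{(0,\beta)}$ and $P_{l+1}^{(1,\beta)}$. Reweighting a density by $s^2$ lowers the mean of $z$, and reweighting it by $c^2$ raises it. Hence

$$
z_k'<z_k<z_{k+1}. \tag{4}
$$

The number $\mathcal I_k$ is the best fidelity for sending a direction with $k$ spins [4, 5]. For example, $\mathcal I_1=2/3$, $\mathcal I_2=(3+\sqrt3)/6$ and $\mathcal I_3=(6+\sqrt6)/10$. The two extreme cases of the tradeoff will be $\mathcal I=\mathcal I_{N-1}$ at $\mathcal D=0$ and $\mathcal I=\mathcal I_N$ at $\mathcal D=1-\mathcal I_N$. Our task is to find the curve between them.

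## III. Optimal bound and covariant measurement for arbitrary encodings

*Reduction to one variable.* For each outcome $r$, use Euler angles $U_g=U_re^{-i\varphi\sigma_z/2}e^{-i\vartheta\sigma_y/2}e^{-i\gamma\sigma_z/2}$. We may let $\vartheta$ take both signs, since its sign can be absorbed into $\varphi$ and $\gamma$. Fix $r,\mu,\varphi,\gamma$ and an eigenvector $|\Psi\rangle$ of $\rho_0$, and write

$$
e^{i\varphi\sigma_z/2}U_r^\dagger A_{r\mu}V_g|\Psi\rangle=f_0(\vartheta)|0\rangle+f_1(\vartheta)|1\rangle. \tag{5}
$$

The contributions of this pair of functions to $p$, $p(2\mathcal I-1)$ and $p\mathcal F$ are

$$
\langle|f_0|^2+|f_1|^2\rangle,\qquad\langle z(|f_0|^2+|f_1|^2)\rangle,\qquad\langle|cf_0+sf_1|^2\rangle. \tag{6}
$$

Real and imaginary parts contribute separately, so we may take $f_0,f_1$ real. Each is a homogeneous polynomial of degree $N$ in $c$ and $s$, so it has the form $e+sh$ with $e\in T_N$ and $h\in T_{N-1}$. The pair is therefore the sum of one pair of each of the types

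$$
\text{A}:\ (f_0,f_1)=(e,\,sh),\qquad\text{B}:\ (f_0,f_1)=(sh,\,e).
$$

The cross terms between the types in Eq. (6) are odd in $\vartheta$ and vanish. Every achievable point $(\mathcal I,\mathcal D)$ is thus a mixture of points given by single pairs of type A or B with $\langle f_0^2+f_1^2\rangle=1$. It suffices to prove a linear inequality for such pairs. By Eq. (4), all of them have $2\mathcal I-1\le z_N$.

*Pairs of type A.* Define $v=ce+s^2h\in T_{N+1}$ and $w=e-ch\in T_N$. The coefficient of $c^{N+1}$ in $v$ equals that of $c^N$ in $w$; call it $\kappa$. Conversely, any such $v,w$ come from the type A pair with $e=cv+s^2w$ and $h=v-cw$. Since $v=cf_0+sf_1$ and $sw=sf_0-cf_1$, we have $\mathcal F=\langle v^2\rangle$, $\mathcal D=\langle s^2w^2\rangle$ and, for real $a,b$,

$$
a\mathcal F+b\mathcal D-(2\mathcal I-1)=\langle(a-z)v^2\rangle+\langle(b-z)s^2w^2\rangle. \tag{7}
$$

The two terms are coupled only through $\kappa$, so they can be minimized separately.

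Let $\pi_l$ be the monic orthogonal polynomials of a weight $d\nu(z)$, let $a$ exceed all zeros of $\pi_l$, and put

$$
\tau(a)=\frac{\pi_{l+1}(a)}{\pi_l(a)},\qquad q_a(z)=\frac{\pi_{l+1}(z)-\tau(a)\pi_l(z)}{z-a}.
$$

The polynomial $(a-z)q_a$ is orthogonal to all polynomials $q$ of degree less than $l$, and on these the form $\int(a-z)q^2d\nu$ is positive definite. So $q_a$ is the unique minimizer of this form among monic polynomials of degree $l$, and

$$
\int(a-z)q_a^2\,d\nu=\tau(a)\int\pi_l^2\,d\nu,\qquad\int q_a^2\,d\nu=\tau'(a)\int\pi_l^2\,d\nu. \tag{8}
$$

The second identity is the derivative of the first, because $\partial_aq_a$ has degree less than $l$.

In Eq. (7) the weights are the Jacobi weights $s^{2\alpha}c^{2\beta}$. For $N=2n$, the indices $(l,\alpha,\beta)$ are $(n,0,1)$ for $v$ and $(n,1,0)$ for $w$. For $N=2n+1$ they are $(n+1,0,0)$ and $(n,1,1)$. The standard norms and leading coefficients [13] give the minimum of each term as

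$$
2\kappa^2\,\frac{(l+1)!\,(l+\alpha)!\,(l+\beta)!\,(l+\alpha+\beta+1)!}{(N+2)!\,(N+3)!}\;\frac{P_{l+1}^{(\alpha,\beta)}}{P_l^{(\alpha,\beta)}},
$$

evaluated at $a$ or $b$. We therefore introduce the rational functions

$$
\begin{aligned}
R&=\frac{P_{n+1}^{(0,1)}}{P_n^{(0,1)}},& S&=\frac{P_{n+1}^{(1,0)}}{P_n^{(1,0)}} &&(N=2n),\\
R&=(n+2)\frac{P_{n+2}^{(0,0)}}{P_{n+1}^{(0,0)}},& S&=(n+3)\frac{P_{n+1}^{(1,1)}}{P_n^{(1,1)}} &&(N=2n+1).
\end{aligned} \tag{9}
$$

The largest pole of $R$ is $z_{N-1}$, and all poles of $S$ lie below it. For $a,b>z_{N-1}$ we have shown that

$$
a\mathcal F+b\mathcal D-(2\mathcal I-1)\ge\Gamma_N\,\kappa^2\,[R(a)+S(b)], \tag{10}
$$

with a constant $\Gamma_N>0$. Equality holds for exactly one normalized pair, up to sign. This *extremal pair* has $\kappa\ne0$, and Eq. (8) gives $\mathcal F:\mathcal D=R'(a):S'(b)$, with both derivatives positive.

Take $a=b=z_N$. The left side of Eq. (10) is then never negative, so the extremal pair gives $R(z_N)+S(z_N)\ge0$. The left side vanishes for the pair $(e_*,0)$, where $e_*\in T_N$ attains $z_N$, and this pair has $\kappa\neq0$ by Eq. (4). Hence $R(z_N)+S(z_N)=0$, and $(e_*,0)$ is the extremal pair. It has $\mathcal F=\mathcal I=\mathcal I_N$.

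Since $R$ and $S$ increase and $S$ is unbounded, each $a\in(z_{N-1},z_N]$ determines a unique $b\ge z_N$ through

$$
R(a)+S(b)=0. \tag{11}
$$

For these values, every pair of type A obeys

$$
\boxed{\,2\mathcal I-1\le a+(b-a)\mathcal D.\,} \tag{12}
$$

*Pairs of type B.* These obey Eq. (12) as well. A pair with $\mathcal F\le\mathcal I_N$ has no more information and no less disturbance than $(e_*,0)$, so there is nothing to prove. For $N=1$ this always happens, since $\mathcal F\le4\langle c^2s^2\rangle=2/3$.

Now let $N\ge2$ and $\mathcal F>\mathcal I_N$. Put $\epsilon=(1-z_{N-1})/2$ and $\epsilon'=(1-z'_{N-1})/2$. Because $f_0=sh$, Eq. (3) gives $\langle c^2f_0^2\rangle\le(1/\epsilon'-1)\langle s^2f_0^2\rangle$. The triangle and Cauchy–Schwarz inequalities then give

$$
\sqrt{\mathcal F}\le\sqrt{(1/\epsilon'-1)\langle s^2f_0^2\rangle}+\sqrt{\langle s^2f_1^2\rangle}\le\sqrt{(1-\mathcal I)/\epsilon'} .
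$$

It is enough to show that $\mathcal I_N\epsilon'\ge\epsilon$, for then $2\mathcal I-1\le z_{N-1}<a$.

Write $N+1=2l+\beta$ with $\beta\in\{0,1\}$. The numbers $\epsilon$ and $\epsilon'$ are the smallest zeros of

$$
P_l^{(\alpha,\beta)}(1-2y)\propto{}_2F_1(-l,l+\alpha+\beta+1;\alpha+1;y)
$$

for $\alpha=0$ and $\alpha=1$. We use the classical Euler–Rayleigh estimate. With $L=l(l+\alpha+\beta+1)$, the first coefficients of this polynomial give the sums over its zeros

$$
\Sigma_1=\sum_iy_i^{-1}=\frac L{\alpha+1},\qquad\Sigma_2=\sum_iy_i^{-2}=\frac{L[L+(\alpha+1)(\alpha+\beta+2)]}{(\alpha+1)^2(\alpha+2)}.
$$

The smallest zero lies between $\Sigma_2^{-1/2}$ and $\Sigma_1/\Sigma_2$. With $K=(l+1)(l+\beta)+2$, this gives

$$
\epsilon\le\frac2K,\qquad\epsilon'\ge\frac{\sqrt{12}}{K+l+1}.
$$

For $N=2$ and $N\ge4$ we have $K\ge3(l+1)$, so $\mathcal I_N\epsilon'/\epsilon\ge\frac{3\sqrt3}4\mathcal I_2=\frac38(1+\sqrt3)>1$. For $N=3$ we have $\mathcal I_3\epsilon'/\epsilon\ge\frac{8\sqrt3}{11}\mathcal I_3>1$.

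This proves that **Eq. (12) holds for every seed $\rho_0$ and every attack**. The extremal pairs saturate it at the points

$$
\boxed{\;\mathcal D=\frac{S'(b)}{R'(a)+S'(b)},\qquad\mathcal I=\frac{1+a+(b-a)\mathcal D}2,\qquad z_{N-1}<a\le z_N.\;} \tag{13}
$$

As $a\to z_{N-1}$, $R'(a)$ diverges while $S'(b)$ stays bounded. By continuity, Eq. (13) covers all $0<\mathcal D\le1-\mathcal I_N$. At $\mathcal D=0$, Eq. (12) gives $\mathcal I\le\mathcal I_{N-1}$, with equality when $w=0$ and $v\in T_{N-1}$ attains $z_{N-1}$.

*The measurement that attains the bound.* Every normalized pair of type A can be realized. Let $m=0$ for even $N$ and $m=1/2$ for odd $N$. For $m\le j\le N/2$, the Wigner functions $d^j_{m,m}(\vartheta)$ span $T_N$ and the functions $d^j_{m-1,m}(\vartheta)$ span $sT_{N-1}$. Expand

$$
f_0=\sum_j\sqrt{2j+1}\,\xi_j\,d^j_{m,m},\qquad f_1=\sum_{j>0}\sqrt{2j+1}\,\eta_j\,d^j_{m-1,m},
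$$

and put $\eta_0=0$. For a seed $|\Psi\rangle=\sum_jC_j|j,m\rangle$, let Eve apply $A_k=U_kA_0V_k^\dagger$, $k\in\mathrm{SU}(2)$, and guess $U_k|0\rangle$, where

$$
A_0=\sum_j\frac{\sqrt{2j+1}}{C_j}\Big(\xi_j|0\rangle\langle j,m|+\eta_j|1\rangle\langle j,m-1|\Big). \tag{14}
$$

Terms with $\xi_j=\eta_j=0$ are omitted. Equation (5) then returns $(f_0,f_1)$ up to a common phase. By Schur's lemma, $\int A_k^\dagger A_k\,dk$ equals $(\xi_j^2+\eta_j^2)/C_j^2$ on the multiplet $j$.

The curve (13) is therefore sharp in two senses. First, each point is attained by a deterministic attack on the seed with $C_j^2=\xi_j^2+\eta_j^2$. Second, the antiparallel product seed $|0\rangle^{\otimes\lceil N/2\rceil}|1\rangle^{\otimes\lfloor N/2\rfloor}$ has all $C_j\ne0$ [6], so a small multiple of $A_0$ is an allowed attack on it. Thus Eq. (13) is the exact tradeoff for $N$ antiparallel spins when Eve may block signals at an arbitrary rate. Filtering of this kind is known from probabilistic estimation [14].

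For $N=2$, Eq. (11) reads $(3a-1)(3b+1)=2$, and Eq. (13) becomes

$$
\mathcal I=\tfrac13\Big[2-\mathcal D+\sqrt{2\mathcal D(1-\mathcal D)}\Big].
$$

This is Eq. (1) with equality. Neither another two-spin seed nor blocking can beat that bound. The first new curve is $N=3$, for which, up to a common factor,

$$
R(a)=\frac{5a^3-3a}{3a^2-1},\qquad S(b)=\frac{5b^2-1}{2b},\qquad\frac1{\sqrt3}<a\le\frac{1+\sqrt6}5 .
$$

## IV. Optimal bound and covariant measurement for antiparallel spins

We now forbid blocking and fix the signal $|\vec n\rangle^{\otimes n}|-\vec n\rangle^{\otimes n}$, with $N=2n$. Its seed is [6]

$$
|\Psi\rangle=\sum_{j=0}^n\sqrt{2j+1}\,u_j|j,0\rangle,\qquad u_j^2=\frac{n!^2}{(n-j)!\,(n+j+1)!}. \tag{15}
$$

Each Kraus operator defines a spinor field on the sphere, $\mathbf f_{r\mu}(\vec n)=U_r^\dagger A_{r\mu}V_rV_g|\Psi\rangle$. By Eq. (2), $2\mathcal I-1$ and $2\mathcal F-1$ are the expectation values of $z$ and $\vec n\cdot\vec\sigma$ in these fields, summed over $r$ and $\mu$. Let $\Pi_j$ project a field onto orbital angular momentum $j$. Trace preservation and Schur's lemma give

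$$
\sum_{r\mu}\|\Pi_j\mathbf f_{r\mu}\|^2=(2j+1)u_j^2. \tag{16}
$$

Fix $0<\lambda\le1$, and let $H$ be the operator $\lambda z+(1-\lambda)\vec n\cdot\vec\sigma$ compressed to $j\le n$. Suppose that an attack has a single field $\mathbf f$, and that some $\Lambda=\sum_j\Lambda_j\Pi_j$ satisfies

$$
H\mathbf f=\Lambda\mathbf f,\qquad H\le\Lambda .
$$

By Eq. (16), the expectation of $\Lambda$ is the same for all attacks, so this attack maximizes $\lambda\mathcal I+(1-\lambda)\mathcal F$. This is the usual dual certificate with one multiplier per multiplet, also used in Ref. [12]. We construct it for every $n$.

*The candidate measurement.* Consider the covariant attack generated by

$$
A_0=\sum_{j=0}^n\sqrt{2j+1}\,\Big(\cos\theta_j|0\rangle\langle j,0|+\sin\theta_j|1\rangle\langle j,-1|\Big),\qquad\theta_0=0. \tag{17}
$$

It is deterministic on the span of the signals. Define

$$
X_j=u_j\cos\theta_j,\quad W_j=\frac{u_j\sin\theta_j}{\sqrt{j(j+1)}},\quad x_j^-=X_j+(j+1)W_j,\quad x_j^+=X_j-jW_j,
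$$

with $W_0=0$ and $u_{n+1}=0$. In terms of Legendre polynomials, the field is

$$
\mathbf f=\sum_j(2j+1)\Big(X_jP_j(z)|0\rangle+W_je^{i\varphi}\sin\vartheta\,P_j'(z)|1\rangle\Big).
$$

We use the spinor harmonics of total angular momentum $j\pm\frac12$,

$$
|j,\pm,M\rangle=\frac{\sqrt{j\pm M+\frac12}\;Y_j^{M-1/2}|0\rangle\pm\sqrt{j\mp M+\frac12}\;Y_j^{M+1/2}|1\rangle}{\sqrt{2j+1}} .
$$

The operator $\vec n\cdot\vec\sigma$ exchanges $|j-1,+,M\rangle$ and $|j,-,M\rangle$. The field $\mathbf f$ has $M=1/2$, with components $\sqrt j\,x_j^-$ on $(j,-)$ and $\sqrt{j+1}\,x_j^+$ on $(j,+)$. Together with the Legendre recurrences, this gives the two actions

$$
\begin{aligned}
z:&\quad X_j\mapsto\frac{jX_{j-1}+(j+1)X_{j+1}}{2j+1},\qquad W_j\mapsto\frac{(j-1)W_{j-1}+(j+2)W_{j+1}}{2j+1},\\
\vec n\cdot\vec\sigma:&\quad x_j^-\mapsto x_{j-1}^+,\qquad x_j^+\mapsto x_{j+1}^- .
\end{aligned}
$$

The performance of the attack is therefore

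$$
\boxed{\;\mathcal I=\frac12+\sum_{j=1}^nj\big[X_{j-1}X_j+(j^2-1)W_{j-1}W_j\big],\qquad\mathcal D=\frac12\sum_{j=1}^{n+1}j\,(x_{j-1}^+-x_j^-)^2.\;} \tag{18}
$$

*Choice of the angles.* We look for the angles in the box $0\le\theta_j\le\arctan[\sqrt{j(j+1)}/n]$, $1\le j\le n$. This condition can be written in either of the forms

$$
0\le nW_j\le X_j\quad\Longleftrightarrow\quad x_j^+\le x_j^-\ \text{ and }\ (n-j)x_j^-\le(n+j+1)x_j^+. \tag{19}
$$

We claim that if $\mathbf f$ lies in the box, the coefficients of $H\mathbf f$ also satisfy Eq. (19). Put $\bar W_j=u_j/\sqrt{n^2+j(j+1)}$, which decreases strictly with $j$. In the box,

$$
W_j\le\bar W_j,\qquad X_j\ge n\bar W_j,\qquad(n-j)\bar W_j\le x_j^+\le u_j\le x_j^-\le(n+j+1)\bar W_j .
$$

Under $z$, the new $W_j$ is nonnegative, and the new $X_j-nW_j$ is at least $n(\bar W_{j-1}-\bar W_{j+1})/(2j+1)>0$.

For $\vec n\cdot\vec\sigma$ the case $j=n$ is immediate. For $1\le j<n$, Eq. (15) gives

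$$
\frac{u_{j-1}^2}{u_{j+1}^2}=\frac{n+j+2}{n-j+1}\cdot\frac{n+j+1}{n-j},
$$

where the first factor is the smaller one. Consequently

$$
1\le\frac{n-j+1}{n+j+2}\,\frac{u_{j-1}}{u_{j+1}}\le\frac{x_{j-1}^+}{x_{j+1}^-}\le\frac{u_{j-1}}{u_{j+1}}\le\frac{n+j+1}{n-j}. \tag{20}
$$

This is the second form of Eq. (19) for the new coefficients. The conditions are linear, so the claim follows.

Reading off the angles of $H\mathbf f$ thus maps the box continuously into itself. By Brouwer's theorem there is a fixed point, at which $H\mathbf f=\Lambda\mathbf f$ for some numbers $\Lambda_j>0$. Explicitly, for $1\le j\le n$,

$$
\boxed{\;\frac{W_j}{X_j}=\frac{(1-\lambda)(X_{j-1}-X_{j+1})+(2\lambda-1)[(j-1)W_{j-1}+(j+2)W_{j+1}]}{jX_{j-1}+(j+1)X_{j+1}-(1-\lambda)[j(j-1)W_{j-1}-(j+1)(j+2)W_{j+1}]}.\;} \tag{21}
$$

At a fixed point $X_j>nW_j$, so all components of $\mathbf f$ in the block $M=1/2$ are strictly positive.

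*Optimality among all attacks.* The operator $H$ conserves $M$. From $\langle Y_{j-1}^k|z|Y_j^k\rangle=\sqrt{(j^2-k^2)/(4j^2-1)}$, its nonzero elements in the block $M$ are the following and their transposes:

$$
\begin{aligned}
\langle j-1,-|H|j,-\rangle&=\langle j-2,+|H|j-1,+\rangle=\lambda B_j(M),\\
\langle j-1,+|H|j,-\rangle&=1-\lambda+\frac{2\lambda M}{4j^2-1},
\end{aligned}
\qquad B_j(M)=\frac{\sqrt{(j-\frac12)^2-M^2}}{2j-1}. \tag{22}
$$

We use the Schur test. If a symmetric matrix $H$ has nonnegative entries, $\Lambda$ is diagonal, and $H\mathbf y\le\Lambda\mathbf y$ entrywise for a positive vector $\mathbf y$, then $H\le\Lambda$. This settles the block $M=1/2$.

For $M\ge3/2$ we take for $\mathbf y$ the components of $\mathbf f$ on the labels present in that block. These are $(j,-)$ and $(j-1,+)$ with $j\ge M+\frac12\geq2$. Compared with $M=1/2$, the elements in the second line of Eq. (22) increase by $\lambda(2M-1)/(4j^2-1)$. Those in the first line decrease, and they vanish when they lead to an absent label. By concavity of the square root,

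$$
\sqrt{j-1}\,\big[B_j(\tfrac12)-B_j(M)\big]\ge\frac{M^2-\frac14}{2(2j-1)\sqrt j}\ge\sqrt j\;\frac{2M-1}{4j^2-1}. \tag{23}
$$

So the decrease outweighs the increase in row $(j,-)$ if $x_{j-1}^-\ge x_{j-1}^+$, and in row $(j-1,+)$ if $x_{j-2}^+\ge x_j^-$. These conditions hold by Eqs. (19) and (20). Finally, the elements of the block $-M$ are bounded in modulus by those of the block $M$. Hence $H\le\Lambda$ on the whole space.

Every fixed point in the box is therefore optimal. A second one would lie in the kernel of $\Lambda-H$ in the block $M=1/2$. That block is irreducible, so the kernel is one-dimensional by the Perron–Frobenius theorem. The fixed point is thus unique, and by compactness it is continuous in $\lambda$.

At $\lambda=1$ all angles vanish and $\mathcal F=\mathcal I=\mathcal I_{\max}=\frac12+\sum_jju_{j-1}u_j$, the value found in Ref. [6]. As $\lambda\to0$ we have $\mathcal D\to0$, because Eve can always pass on one spin untouched. **Equation (18), evaluated at the unique solution of Eq. (21) in the box, is therefore the complete optimal tradeoff, and the measurement (17) attains it.** For $n=1$, Eq. (21) gives $\tan\theta_1=\sqrt2(1-\lambda)$, and we recover Eq. (1).

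*Many pairs.* Put $t_j=nW_j/u_j\in[0,1]$, with $t_0=t_1$ and $t_{n+1}=t_n$. Put also $\omega_j=j(j+1)u_j(u_{j-1}-u_{j+1})$. Equation (18) can be rearranged exactly as

$$
2n^2(\mathcal I_{\max}-\mathcal I)=\sum_j\omega_jt_j^2+\sum_{j=1}^nju_{j-1}u_j\big[(j^2-1)(t_j-t_{j-1})^2+n^2(\cos\theta_j-\cos\theta_{j-1})^2\big].
$$

Since $u_j/u_{j-1}=1-j/n+O(j^2/n^2)$, we also have, uniformly in the box,

$$
x_{j-1}^+-x_j^-=\frac{u_{j-1}}n\big[j(1-t_{j-1}-t_j)+O(1+j^2/n)\big].
$$

By Eq. (15), $(n+1)u_j^2\le e^{-j(j+1)/(n+1)}$, and $nu_j^2\to e^{-y^2}$ when $j/\sqrt n\to y$. By dominated convergence, the weights $\omega_j$, $\omega_{j-1}$ and $2j^3u_{j-1}^2/n$ all approach the probability density $2y^3e^{-y^2}$ and differ by $o(1)$ in $\ell^1$. Hence

$$
2N\mathcal D=\sum_j\omega_j(1-t_{j-1}-t_j)^2+o(1).
$$

Let $t^2=\sum_j\omega_jt_j^2$. The triangle inequality gives $\sqrt{2N\mathcal D}\ge1-2t-o(1)$, and the exact identity gives $N\sqrt{2(\mathcal I_{\max}-\mathcal I)}\ge2t$. Both become equalities in the limit when $t_j$ is a constant in $[0,\frac12]$, since then $\cos\theta_j-\cos\theta_{j-1}=O(j/n^2)$. The rescaled optimal curve therefore converges to

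$$
\boxed{\;\sqrt{2N\mathcal D}+N\sqrt{2(\mathcal I_{\max}-\mathcal I)}=1.\;} \tag{24}
$$

## V. Discussion and concluding remarks

We close with two remarks.

The first is that finitely many outcomes suffice. In Eqs. (14) and (17), $A_0^\dagger A_0$ commutes with $J_z$. So $A_k^\dagger A_k$ depends only on the guessed direction and contains spherical harmonics of degree at most $N$. By invariance, every outcome contributes the same averages to Eq. (2). The continuous outcome can thus be replaced by any positive quadrature rule of degree $N$ on the sphere, as was done for estimation alone in Ref. [6]. A tetrahedron serves for $N=2$, an octahedron for $N=3$ and an icosahedron for $N=4$ and $5$.

The second concerns parallel encoding. For $N$ copies of a uniformly random pure state in dimension $d$, with $\mathcal I$ and $\mathcal F$ defined as in Eq. (2), Mišta and Fiurášek [9] conjectured the optimal relation

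$$
\sqrt{\mathcal F-\frac1{N+d}}\le\sqrt{(d-1)\Big(\frac{N+1}{N+d}-\mathcal I\Big)}+\sqrt{N\Big(\mathcal I-\frac N{N+d}\Big)} \tag{25}
$$

for $\frac N{N+d-1}\le\mathcal I\le\frac{N+1}{N+d}$. They gave a measurement that attains it and proved its optimality for $d=2$. We now prove it for all $d$.

After the guess is rotated to $|0\rangle$, each Kraus operator gives a vector $\mathbf f(\zeta)=A|\zeta\rangle^{\otimes N}$ of $d$ homogeneous polynomials of degree $N$ in $\zeta\in\mathbb C^d$. Use the Fock inner product, in which $\|1\|=1$ and $\partial_i$ is adjoint to $\zeta_i$. For a homogeneous polynomial $q$ of degree $k$, the average of $|q|^2$ over the unit sphere is $\|q\|^2(d-1)!/(k+d-1)!$. Take the direct sum over all Kraus operators and normalize it to $\|\mathbf f\|=1$. Then

$$
\begin{aligned}
(N+d)\,\mathcal I&=\sum_i\|\zeta_0f_i\|^2=1+\langle\mathbf f,\zeta_0\partial_0\mathbf f\rangle\le N+\|Q\mathbf f\|^2,\\
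(N+d)\,\mathcal F&=\sum_{i,k}\langle\zeta_if_k,\zeta_kf_i\rangle=1+\|\mathrm{div}\,\mathbf f\|^2,
\end{aligned}
$$

where $Q$ projects each $f_i$ onto $\zeta_0^N$ and $\mathrm{div}\,\mathbf f=\sum_i\partial_if_i$.

On polynomials of degree $N-1$ we have $\mathrm{div}\,\mathrm{div}^\dagger=N+d-1$, so $Q'=\mathrm{div}^\dagger\mathrm{div}/(N+d-1)$ is a projector. Also $\|\mathrm{div}\,Q\|^2=N$, so the smallest angle $\phi$ between the ranges of $Q$ and $Q'$ has $\cos^2\phi=N/(N+d-1)$. The triangle inequality for angles, as used by Landau and Pollak [15], gives

$$
\arccos\|Q\mathbf f\|+\arccos\|Q'\mathbf f\|\ge\phi .
$$

In the stated range we can write $(N+d)\mathcal I=N+\cos^2\theta$ with $0\le\theta\le\phi$. Then $\|Q\mathbf f\|\ge\cos\theta$, so $\|Q'\mathbf f\|\le\cos(\phi-\theta)$, that is,

$$
\sqrt{(N+d)\mathcal F-1}\le\sqrt N\cos\theta+\sqrt{d-1}\,\sin\theta .
$$

This is Eq. (25).

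For $d=2$ and large $N$, the boundary of Eq. (25) becomes $\sqrt{N\mathcal D}+N\sqrt{\mathcal I_{\max}-\mathcal I}=1$, where now $\mathcal I_{\max}=(N+1)/(N+2)$. The antiparallel curve (24) has the same shape, shrunk by a factor of two along both axes. It also starts higher, at $\mathcal I_{\max}\simeq1-1/(2N)$ [6]. For large $N$, Eve thus learns more from antiparallel spins at $\mathcal D=0$ than she can learn from parallel spins at any disturbance. The weakness of antiparallel encoding noted in Ref. [10] is therefore stronger for many pairs than for one.

In conclusion, we have obtained the sharp single-spin tradeoff over all $N$-spin encodings by rotations, the exact deterministic tradeoff for any number of antiparallel pairs, and the exact tradeoff for parallel systems of any dimension. For deterministic attacks on an odd number of antiparallel spins, or for a prescribed blocking rate, Eq. (12) remains valid, but we do not claim that it is sharp. The test of the whole signal studied in Ref. [12] is a different problem, which our results do not settle.
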